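# Monochromatic odd distances from tangents to a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies proved that every finite colouring of the plane has two points of the same colour at an odd distance, and more generally at a distance in any prescribed residue class. His proof is spectral. We give a one-page proof that uses only the trigonometric addition formulas and the pigeonhole principle. For $k$ colours, the two points are found among the intersections of $2^k+1$ explicit tangents to one circle.

## 1. Introduction

In 1994 Rosenfeld asked how many colours are needed to colour the plane so that points at an odd integer distance receive different colours. Davies showed that no finite number suffices. This is the case $p=1$, $q=2$ of his main theorem.

**Theorem 1** (Davies [3, Theorems 1 and 2]). *Let $p$ and $q$ be integers with $q\neq 0$. In every finite colouring of the plane there are two distinct points of the same colour whose distance is an integer congruent to $p$ modulo $q$.*

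The colouring need not be measurable. The condition $q\ne0$ is implicit in [3], since a single positive distance can be avoided with seven colours.

**Previous work.** Before [3], the odd distance problem was known to require five colours [2], and then six [11]. For measurable colourings, Theorem 1 follows from a theorem of Furstenberg, Katznelson and Weiss [7]. Steinhardt [12] gave a spectral proof of the measurable odd case.

The simplest earlier proof of Theorem 1 that I know is Davies's own. It has three parts:

1. an extension of Lovász's eigenvalue bound to infinite Cayley graphs of $\mathbb Z^d$;
2. an embedding of certain Cayley graphs of $\mathbb Z^2$ in the plane;
3. an asymptotic lower bound for a weighted exponential sum, proved by compactness and three separate estimates.

Davies, McCarty and Pilipczuk [5] extended this method to prime and polynomial distances by adding Vinogradov's estimates. More recent work transfers results from measurable to arbitrary colourings. Davies [4] does this in dimension at least four, by a substantial development of the spectral method, and a reduction of this kind for unit distances in the plane has been announced in [9]. Tomon [13] gives a probabilistic construction of integer distance graphs in general position with large chromatic number, but with no congruence condition on the distances.

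**What is new.** We deduce Theorem 1 from the following explicit construction.

**Theorem 2.** *For all positive integers $p,q,n$ there are distinct points $P_{ab}$ in the plane, indexed by the integer pairs $0\le a<b\le n$, such that*

$$|P_{ab}-P_{bc}| \text{ is an integer congruent to } p \text{ modulo } q \qquad\text{whenever } a<b<c.$$

The graph on the pairs $(a,b)$ in which $(a,b)$ is joined to $(b,c)$ is the *shift graph* of Erdős and Hajnal [6]. Theorem 2 thus shows that the odd distance graph contains every finite shift graph. To my knowledge this is new. The resulting proof of Theorem 1 needs no eigenvalues, densities, exponential sum estimates or case distinctions, and it relies on no cited result.

**Credit for the ingredients.** The final pigeonhole step is the standard proof that shift graphs have large chromatic number; see [6, 8]. Pach, Tardos and Tóth [10] used arrangements of lines to represent shift graphs as disjointness graphs. Placing points on a circle and clearing denominators is a classical way to obtain integer distances; see [1]. The sequences $C_m$ and $S_m$ below are Lucas sequences. Our choice of angle was suggested by the role that divisibility by powers of $q$ plays in [3].

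## 2. The proof

We draw tangents to a circle at $n+1$ equally spaced points of an arc, and let $P_{ab}$ be the intersection of tangents $a$ and $b$. Only the spacing and the radius have to be chosen.

### Proof of Theorem 2

**The angle.** Let $B$ be a positive multiple of $q$, and put $A=2B-2q+1$. Then

$$A\equiv 1,\qquad B\equiv 0\pmod q .$$

The ratio $A/(2B)$ tends to $1$ from below as $B$ grows. We may therefore fix $B$ so large that

$$2\cos\theta=\frac AB\qquad\text{for some } 0<\theta<\frac{\pi}{2n}.$$

For $m\geq 0$ define

$$C_m=2B^m\cos m\theta,\qquad S_m=B^{m-1}\,\frac{\sin m\theta}{\sin\theta}.$$

These numbers are positive for $1\le m\le n$, because then $0<m\theta<\pi/2$.

Both $f=\cos$ and $f=\sin$ satisfy $f((m+1)\theta)=2\cos\theta\, f(m\theta)-f((m-1)\theta)$. Hence both sequences satisfy

$$X_{m+1}=AX_m-B^2X_{m-1}\qquad(m\ge1).$$

The initial values are $C_0=2$, $C_1=A$ and $S_0=0$, $S_1=1$, so all terms are integers. Modulo $q$ the recurrence reads $X_{m+1}\equiv X_m$. Therefore

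$$C_m\equiv S_m\equiv 1\pmod q\qquad\text{for all } m\ge 1. \tag{1}$$

**The points.** Identify the plane with $\mathbb C$, and set

$$M=C_1C_2\cdots C_n,\qquad R=\frac{pM^2}{4B\sin\theta},\qquad P_{ab}=\frac{R\,e^{i(a+b)\theta}}{\cos\big((b-a)\theta\big)}.$$

The argument of $P_{ab}$ lies in $(0,\pi)$ and determines $a+b$, while its modulus determines $b-a$. So the points are distinct.

**The distances.** Let $0\le a<b<c\le n$, and write $s=b-a$ and $t=c-b$. Since $a+b=2b-s$ and $b+c=2b+t$, we have

$$P_{ab}=Re^{2ib\theta}(1-i\tan s\theta),\qquad P_{bc}=Re^{2ib\theta}(1+i\tan t\theta).$$

Geometrically, both points lie on the tangent to the circle $|z|=R$ at $Re^{2ib\theta}$, on opposite sides of the point of contact. Subtracting gives

$$
\begin{aligned}
|P_{ab}-P_{bc}|
&=R(\tan s\theta+\tan t\theta)
=R\,\frac{\sin\big((s+t)\theta\big)}{\cos s\theta\,\cos t\theta}\\[4pt]
&=R\cdot 4B\sin\theta\cdot\frac{S_{s+t}}{C_sC_t}
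=p\cdot S_{s+t}\cdot\frac{M}{C_s}\cdot\frac{M}{C_t}.
\end{aligned}
\tag{2}
$$

Each of $M/C_s$ and $M/C_t$ is a product of terms $C_m$ with $m\ge1$. By (1), the last three factors in (2) are therefore integers congruent to $1$ modulo $q$. So the distance is an integer congruent to $p$ modulo $q$. ∎

### Proof of Theorem 1

Replacing $q$ by $|q|$ and adding a multiple of $q$ to $p$, we may assume that $p$ and $q$ are positive. Suppose the plane is coloured with $k$ colours, and take the points of Theorem 2 with $n=2^k$.

For $0\le b\le n$, let $K_b$ be the set of colours of the points $P_{ab}$ with $0\le a<b$. In particular, $K_0$ is empty. There are $2^k+1$ indices and only $2^k$ sets of colours, so $K_b=K_c$ for some $b<c$.

The colour of $P_{bc}$ belongs to $K_c$, and hence to $K_b$. So some point $P_{ab}$ with $a<b$ has the same colour as $P_{bc}$. By Theorem 2, these two points are distinct and their distance is an integer congruent to $p$ modulo $q$. ∎

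## 3. Remarks

These remarks are not needed for the proof.

**An example.** For odd distances and two colours, take $p=1$, $q=2$ and $n=4$. The proof works with any odd $A$ and even $B>0$ giving $0<\theta<\pi/8$, for instance $A=15$ and $B=8$. Then

$$C_1=15,\quad C_2=97,\quad S_2=15,\quad S_3=161.$$

By (2), the five-cycle $P_{01}P_{12}P_{23}P_{34}P_{13}$ has edge lengths $97,97,97,161,161$, each multiplied by the odd integer $M^2/(C_1C_2)$.

**An explicit finite bound.** The proof uses only $\binom{2^k+1}{2}$ points, whatever the values of $p$ and $q$. In particular, it gives an explicit odd distance graph on $\binom{2^k+1}{2}$ vertices that is not $k$-colourable. The argument in [3] works with infinite graphs and limits, and states no such bound.

**Triangle-free subgraphs.** Davies also shows that his graphs are triangle-free, and remarks that they appear not to contain any classical construction of triangle-free graphs with large chromatic number. Shift graphs are one of these classical constructions, so Theorem 2 shows that the full distance graph does contain one.

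**Colourings and densities.** Davies obtains Theorem 1 by bounding the density of independent sets in his auxiliary Cayley graphs. Our proof bypasses that intermediate bound and does not reprove it. Indeed, the pairs $(a,b)$ with $a\le n/2<b$ form an independent set containing at least a quarter of the vertices of the shift graph. The pigeonhole step succeeds because it uses all the colour classes together.
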